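\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\la{\lambda}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\T{{\mathcal T}}
\def\Int{{\rm Int}\,}
\def\dist{{\rm dist}\,}

\begin{document}
\title[Prescribing matrix entries of operator tuples]{A short proof of the
M\"uller--Tomilov theorem on prescribed matrix entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Tomilov proved that if the essential numerical range of a tuple
of Hilbert space operators has interior points, then the main diagonal of its
matrix and a large set of other entries can be prescribed simultaneously. We
give a short, self-contained proof. The array is split into rank-one matrices
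with finite support, and these are realized one at a time, each by a single
vector. The method also shows that the summability assumption on the array can
be relaxed to the existence of a completion of small operator norm.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $H$ is a complex Hilbert space, separable and of infinite
dimension, and $\T=(T_1,\dots,T_k)\in B(H)^k$ is a tuple of bounded operators.
An orthonormal basis $(u_n)_{n=1}^\infty$ turns $\T$ into a matrix with entries
\[
\langle\T u_j,u_n\rangle
=\bigl(\langle T_1u_j,u_n\rangle,\dots,\langle T_ku_j,u_n\rangle\bigr)\in\CC^k,
\]
and one may ask how many of these entries can be controlled through the choice
of the basis.

For the main diagonal, the answer depends largely on the essential numerical
range $W_e(\T)$. This goes back to Stout \cite{Stout}, Fan \cite{Fan} and
Herrero \cite{Herrero}. Bourin \cite{Bourin} treated block diagonals, and
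M\"uller and Tomilov \cite{MT19} treated tuples, allowing diagonals that
approach the boundary of $W_e(\T)$. In \cite[Theorem 2.4]{MT21} they prescribed
three adjacent diagonals, and in \cite{MT} they passed to the following much
larger sets of positions.

Let $\Delta=\{(n,n):n\in\NN\}$. A set $B\subset(\NN\times\NN)\setminus\Delta$
is called \emph{admissible} if each $m\in\NN$ admits an $N>m$ such that
$(N,j),(j,N)\notin B$ whenever $j\le m$. We equip $\CC^k$ with the maximum norm
$\|\cdot\|_\infty$ and measure distances in it; another norm would only rescale
$\e$ below. The main result of \cite{MT} reads as follows.

\begin{theorem}[{\cite[Theorem 1.5]{MT}}]\label{main}
Suppose that $\Int W_e(\T)\ne\emptyset$. To every $\e>0$ there corresponds a
$\delta>0$ for which the following holds. Let $B$ be admissible, and let
$a_{nj}\in\CC^k$, $(n,j)\in B\cup\Delta$, be such that
\begin{itemize}
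\item[(i)] $a_{nn}\in\Int W_e(\T)$ and $\dist\{a_{nn},\partial W_e(\T)\}>\e$
for every $n$;
\item[(ii)] $\displaystyle\sup_n\sum_{j:(n,j)\in B}\|a_{nj}\|_\infty\le\delta$
\ and \ $\displaystyle\sup_j\sum_{n:(n,j)\in B}\|a_{nj}\|_\infty\le\delta$.
\end{itemize}
Then $H$ has an orthonormal basis $(u_n)_{n=1}^\infty$ with
\begin{equation}\label{goal}
\langle\T u_j,u_n\rangle=a_{nj},\qquad (n,j)\in B\cup\Delta.
\end{equation}
\end{theorem}

(In the preprint \cite{MT} the second sum in (ii) is printed with $a_{jn}$. The
column sum is what is meant, as in Theorem 1.4 there.)

The original proof, the only one we know of, uses two lemmas on biorthogonal
vectors to attach $4k$ auxiliary vectors to each pair of symmetric positions.
Completeness of $(u_n)$ is then obtained by perturbing every member of a fixed
basis infinitely often, proving geometric decay of certain distances, and
applying a stability theorem for bases.

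Our proof needs none of these steps. The off-diagonal data are first handled
with no reference to $\T$: an identity for cube roots of unity writes them as
a sum of finitely supported rank-one matrices with coefficients in $\CC^k$.
Each summand is realized by one vector $x$, of which we need only the value
$\langle\T x,x\rangle$ and orthogonality to earlier choices. The induction thus
reduces to two identities for finite Gram matrices. One of them also yields
completeness, by a single application of the Cauchy--Schwarz inequality.

The construction sees the array only through its splitting. A different
splitting therefore gives a stronger statement, which appears to be new.

\begin{theorem}\label{normthm}
Theorem \ref{main} remains true if {\rm(ii)} is replaced by
\begin{itemize}
\item[(ii$'$)] there are $A_1,\dots,A_k\in B(\ell^2)$ of norm at most $\delta$
such that $a_{nj}=(\langle A_te_j,e_n\rangle)_{t=1}^k$ for all $(n,j)\in B$.
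\end{itemize}
\end{theorem}

Here $(e_n)$ is the standard basis of $\ell^2=\ell^2(\NN)$. By the Schur test,
(ii) implies (ii$'$). Apart from the value of $\delta$, condition (ii$'$) is
necessary, see Corollary \ref{char}. Theorem \ref{main} is proved in
Sections \ref{prelim}--\ref{construction}, and Theorem \ref{normthm} in
Section \ref{bounded}.

Several ideas below are borrowed. From \cite{MT19,MT21,MT} we take the
inductive choice of vectors in subspaces of finite codimension, and the device
of adding a small vector for the sake of completeness and compensating for it
on the diagonal. The way admissibility enters, and the definition of $u_n$ as a
limit of provisional vectors, come from \cite{MT}. Dilating the data to a
diagonal operator, which is what our splitting amounts to, and testing
completeness on a dense subset of the unit sphere both occur in Bourin's proof
of his pinching theorem \cite{Bourin}. Lemma \ref{split} adapts the familiar
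decomposition of a diagonally dominant matrix into rank-one matrices supported
on two coordinates, see e.g.\ \cite{Boman}. No result of these papers is used
in the proofs.

\section{Preliminaries and notations}\label{prelim}

\subsection{The essential numerical range}
By definition, $\la\in W_e(\T)$ if $\langle\T h_i,h_i\rangle\to\la$ for some
orthonormal sequence $(h_i)$ in $H$. We put $M=\max_t\|T_t\|$, so that
$\|\la\|_\infty\le M$ on $W_e(\T)$.

Two vectors $x,y$ are \emph{$\T$-orthogonal} if $\langle x,y\rangle=0$ and
$\langle\T x,y\rangle=\langle\T y,x\rangle=0$. The vectors $\T$-orthogonal to
all members of a finite set form a closed subspace of finite codimension.
We need only one fact about $W_e(\T)$. It is known, see
\cite[Lemma 2.1(b)]{MT}, and we include a proof.

\begin{lemma}\label{fresh}
Given $\la\in\Int W_e(\T)$ and a finite set $F\subset H$, there is a unit
vector $x$, $\T$-orthogonal to $F$, with $\langle\T x,x\rangle=\la$.
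\end{lemma}

\begin{proof}
If $(h_i)$ is orthonormal and $L$ is a closed subspace of finite codimension,
then $\dist\{h_i,L\}\to0$. Hence each point of $W_e(\T)$ is a limit of values
$\langle\T x,x\rangle$ at unit vectors $x\in L$.

Let $\mu_0,\dots,\mu_{2k}\in W_e(\T)$ be the vertices of a simplex in
$\CC^k={\mathbb R}^{2k}$ with $\la$ in its interior. The simplex still contains
$\la$ if its vertices are moved slightly. So we can successively choose unit
vectors $x_0,\dots,x_{2k}$, $\T$-orthogonal to $F$ and to each other, with
$\langle\T x_i,x_i\rangle$ so close to $\mu_i$ that $\la$ is a convex
combination $\sum_ip_i\langle\T x_i,x_i\rangle$. Take
$x=\sum_i\sqrt{p_i}\,x_i$.
\end{proof}

\subsection{Notation for matrices}
The identity matrix is $I=(I_{nj})$. For a finitely supported sequence
$\xi:\NN\to\CC$, let $[\xi]$ be the positive semidefinite matrix with entries
\[
[\xi]_{nj}=\xi(j)\overline{\xi(n)}.
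\]
Sums of matrices are taken entrywise. If $\sum_s[\xi_s]=\theta I$, then
$\sum_s|[\xi_s]_{nj}|\le\theta$ by the Cauchy--Schwarz inequality. Thus
$\sum_s\la_s[\xi_s]_{nj}$ converges absolutely for every bounded sequence
$(\la_s)$ in $\CC^k$, and the order of the terms is immaterial.

\section{Splitting an array into rank-one matrices}

\begin{lemma}\label{split}
Let $c\in\CC^k$ and $\theta,\rho>0$. Let $a_{nj}\in\CC^k$, $n\ne j$, be such
that every row sum and every column sum of $(\|a_{nj}\|_\infty)$ is at most
$\theta\rho/2$. Then there are finitely supported sequences $\xi_s$ and points
$\la_s\in\CC^k$ with $\|\la_s-c\|_\infty\le\rho$, $s\in\NN$, such that
\[
\sum_s[\xi_s]=\theta I\qquad\text{and}\qquad
\sum_s\la_s[\xi_s]_{nj}=a_{nj}\quad(n\ne j).
\]
\end{lemma}

\begin{proof}
Put $p_{nj}=p_{jn}=(\|a_{nj}\|_\infty+\|a_{jn}\|_\infty)/\rho$, so that
$\sum_{j\ne n}p_{nj}\le\theta$. For $j<n$ with $p=p_{nj}>0$ take the three
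pairs
\[
\xi=\sqrt{p/3}\,(e_j+\omega e_n),\qquad
\la=c+\frac{\omega a_{nj}+\bar\omega a_{jn}}{p},\qquad\omega^3=1.
\]
Here $\|\la-c\|_\infty\le\rho$, and the non-zero entries of $[\xi]$ are
\[
[\xi]_{jj}=[\xi]_{nn}=p/3,\qquad[\xi]_{nj}=p\bar\omega/3,\qquad
[\xi]_{jn}=p\omega/3.
\]
Since $\sum\omega=\sum\omega^2=0$, the three matrices $[\xi]$ add up to the
diagonal matrix $p[e_j]+p[e_n]$, while the sum of the three matrices $\la[\xi]$
has $a_{nj}$ in position $(n,j)$ and $a_{jn}$ in position $(j,n)$. Finally, for
each $n$ take the pair $\xi=(\theta-\sum_{j\ne n}p_{nj})^{1/2}e_n$, $\la=c$.
Any enumeration of all these pairs has the required properties.
\end{proof}

\section{Prescribing matrix entries}\label{construction}

From now on $\Int W_e(\T)\ne\emptyset$ and $\e>0$ is fixed. We set
\begin{equation}\label{theta}
\theta=\frac{\e}{4M+2\e}\in\Bigl(0,\frac12\Bigr),
\end{equation}
and we fix $c\in\CC^k$ and $\rho>0$ such that the ball
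$\{\la:\|\la-c\|_\infty\le\rho\}$ lies in $\Int W_e(\T)$.

\begin{proposition}\label{realize}
Let $B$ be admissible, and let $a_{nj}\in\CC^k$, $(n,j)\in B\cup\Delta$,
satisfy condition {\rm(i)} of Theorem \ref{main}. Suppose that
\begin{equation}\label{model}
\sum_{s=1}^\infty[\xi_s]=\theta I\qquad\text{and}\qquad
\sum_{s=1}^\infty\la_s[\xi_s]_{nj}=a_{nj},\quad(n,j)\in B,
\end{equation}
for some finitely supported $\xi_s$ and some $\la_s\in\Int W_e(\T)$. Then
\eqref{goal} holds for a suitable orthonormal basis $(u_n)_{n=1}^\infty$ of $H$.
\end{proposition}

\begin{proof}
Put $\sigma_n=\sum_s\la_s[\xi_s]_{nn}$, so that
$\|\sigma_n\|_\infty\le\theta M$. Fix a sequence $(y_s)_{s=1}^\infty$ dense in
the unit sphere of $H$. We shall choose, one at a time, vectors denoted by
$b_s$, $w_n$ and $x_s$. Call a vector \emph{fresh} if it is $\T$-orthogonal to
the finitely many vectors chosen before it, and hence to their linear span.
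All the $w_n$ and $x_s$ will be fresh.
\medskip

(A) \emph{Adjusting a diagonal entry.} Let $n\in\NN$, and let $b$ be either
zero or an already chosen vector with $\|b\|^2=\theta$. We claim that there is
a fresh vector $w$ with
\begin{equation}\label{diag}
\|b+w\|^2=1-\theta,\qquad\langle\T(b+w),b+w\rangle=a_{nn}-\sigma_n.
\end{equation}
Indeed, let $\tau=\theta+\|b\|^2\le2\theta$ and
$\mu=(a_{nn}-\sigma_n-\langle\T b,b\rangle)/(1-\tau)$. Then
\[
\|\mu-a_{nn}\|_\infty
=\frac{\|\tau a_{nn}-\sigma_n-\langle\T b,b\rangle\|_\infty}{1-\tau}
\le\frac{2M\tau}{1-\tau}\le\frac{4M\theta}{1-2\theta}=\e.
\]
So $\mu\in\Int W_e(\T)$ by (i). Lemma \ref{fresh} provides a fresh unit vector
$x$ with $\langle\T x,x\rangle=\mu$, and $w=\sqrt{1-\tau}\,x$ satisfies
\eqref{diag}.
\medskip

(B) \emph{The induction.} We construct integers $0=n_0<n_1<\cdots$ and vectors
$u_{n,s}$, $1\le n\le n_s$, such that $\xi_1,\dots,\xi_s$ are supported in
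$\{1,\dots,n_s\}$ and, for $n,j\le n_s$,
\begin{align}
\langle u_{j,s},u_{n,s}\rangle
&=(1-\theta)I_{nj}+\sum_{r\le s}[\xi_r]_{nj},\label{gram}\\
\langle\T u_{j,s},u_{n,s}\rangle
&=(a_{nn}-\sigma_n)I_{nj}+\sum_{r\le s}\la_r[\xi_r]_{nj}
\quad\text{if }(n,j)\in B\cup\Delta.\label{tgram}
\end{align}
For $s=0$ there is nothing to do. Let $s\ge1$, and write $m=n_{s-1}$ and
$v_j=u_{j,s-1}$ for $j\le m$. Admissibility gives arbitrarily large $N>m$ with
$(N,j),(j,N)\notin B$ for all $j\le m$. Let $n_s=N$ be one of them, so large
that $\xi_s$ is supported in $\{1,\dots,N\}$. Choose $b_s$ such that
\begin{equation}\label{seed}
\|b_s\|^2=\theta,\qquad b_s\perp v_1,\dots,v_m,\qquad
y_s\in{\rm span}\{v_1,\dots,v_m,b_s\}.
\end{equation}
(Rescale the component of $y_s$ orthogonal to $v_1,\dots,v_m$. If that
component is zero, any vector with the first two properties will do.)

For $n=m+1,\dots,N$ in turn, choose a fresh $w_n$ by (A), with $b=0$ if $n<N$
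and $b=b_s$ if $n=N$. Extend the list $v_1,\dots,v_m$ by
\[
v_n=w_n\quad(m<n<N),\qquad v_N=b_s+w_N.
\]
Each new member of the list is orthogonal to all the other members. It is also
$\T$-orthogonal to them, except possibly for the pairs $v_N,v_j$ with $j\le m$,
and the corresponding positions lie outside $B$. Recall that
$\xi_1,\dots,\xi_{s-1}$ vanish beyond $m$. By \eqref{diag} and the induction
hypothesis, $v_1,\dots,v_N$ therefore satisfy \eqref{gram} and \eqref{tgram}
with the sums taken over $r\le s-1$.

Now use Lemma \ref{fresh} to choose a fresh unit vector $x_s$ with
$\langle\T x_s,x_s\rangle=\la_s$, and set
\[
u_{n,s}=v_n+\xi_s(n)x_s,\qquad n\le N.
\]
This adds $[\xi_s]_{nj}$ to $\langle v_j,v_n\rangle$ and $\la_s[\xi_s]_{nj}$ to
$\langle\T v_j,v_n\rangle$, so \eqref{gram} and \eqref{tgram} hold.
\medskip

(C) \emph{The limit.} The vectors $x_r$ are orthonormal and
$\sum_r|\xi_r(n)|^2=\theta$. Hence $u_n=\lim_{s\to\infty}u_{n,s}$ exists, and
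\begin{equation}\label{tail}
u_n=u_{n,s}+\sum_{r>s}\xi_r(n)x_r\qquad(n\le n_s).
\end{equation}
Let $s\to\infty$ in \eqref{gram} and \eqref{tgram}. By \eqref{model} and the
definition of $\sigma_n$, the sequence $(u_n)$ is orthonormal and satisfies
\eqref{goal}.
\medskip

(D) \emph{Completeness.} Let $P$ be the orthogonal projection onto the closed
span of $(u_n)$. Fix $s$, and let $m$, $N$ and $v_j$ be as in (B). Using
\eqref{seed}, write
\[
y_s=\sum_{j\le m}\gamma_jv_j+\gamma b_s,\qquad\text{and put}\qquad
h=\sum_{j\le m}\gamma_ju_j+\gamma u_N.
\]
By \eqref{gram} for $s-1$, the Gram matrix of $v_1,\dots,v_m$ is at least
$1-\theta$ times the identity. Since $1-\theta\ge\theta$, we get
\[
1=\|y_s\|^2\ge(1-\theta)\sum_{j\le m}|\gamma_j|^2+\theta|\gamma|^2
\ge\theta\|h\|^2.
\]
By \eqref{tail}, $h-y_s$ lies in the closed span of $w_N$ and the $x_r$,
$r\ge s$. These are fresh vectors chosen after $b_s$, so they are orthogonal to
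$v_1,\dots,v_m,b_s$, and thus to $y_s$. Consequently
\[
1=\langle y_s,h\rangle=\langle Py_s,h\rangle\le\theta^{-1/2}\|Py_s\|.
\]
By density, $\|Py\|\ge\sqrt\theta$ for every unit vector $y$. Hence
$\ker P=\{0\}$, and $(u_n)$ is a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta=\theta\rho/2$, which depends only on $\T$ and $\e$, and put
$a_{nj}=0$ for $(n,j)\notin B\cup\Delta$. By (ii) and Lemma \ref{split}, the
array has a splitting \eqref{model} with all $\la_s\in\Int W_e(\T)$. Now apply
Proposition \ref{realize}.
\end{proof}

The theorem asserts no particular value of $\delta$, but the two proofs can be
compared. For contractions, \cite{MT} works with $\delta$ of order
$\e^{3/2}/k$. Our value $\delta=\rho\e/(8M+4\e)$ does not involve $k$ and is of
order $\e$ for a fixed tuple, although it can be the smaller of the two when
$W_e(\T)$ is thin. Condition (i) always permits $c=a_{11}$ and $\rho=\e$, so
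$\delta$ may be taken to depend only on $\e$ and $M$.

\section{Arrays with a bounded completion}\label{bounded}

To prove Theorem \ref{normthm} we need only a substitute for
Lemma \ref{split}. It combines a Naimark-type dilation with a triangular
(Cholesky) factorization. An operator $A\in B(\ell^2)$ is identified with the
matrix $A_{nj}=\langle Ae_j,e_n\rangle$.

\begin{lemma}\label{cholesky}
If $Q\in B(\ell^2)$ is positive and invertible, then
$Q=\sum_{r=1}^\infty[\xi_r]$ for some finitely supported sequences $\xi_r$.
\end{lemma}

\begin{proof}
The Gram--Schmidt process applied to $Q^{-1/2}e_1,Q^{-1/2}e_2,\dots$ gives an
orthonormal basis $(g_r)$ of $\ell^2$ with
$Q^{1/2}g_r\in{\rm span}\{e_1,\dots,e_r\}$. Put
$\xi_r(j)=\langle Q^{1/2}e_j,g_r\rangle$. Then $\xi_r(j)=0$ for $j>r$, and
$\sum_r[\xi_r]_{nj}=\langle Qe_j,e_n\rangle$ by Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normthm}]
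Take $\delta=\theta\rho/(3k)$, and let $f_1,\dots,f_k$ be the standard basis of
$\CC^k$. For $1\le t\le k$ and $\omega^3=1$ define
\[
Q_{t,\omega}=\frac{\theta}{3k}I+\frac{\bar\omega A_t+\omega A_t^*}{3\rho},
\qquad\la_{t,\omega}=c+\rho\omega f_t\in\Int W_e(\T).
\]
Then $Q_{t,\omega}\ge\frac{\theta}{9k}I$ by (ii$'$). Summing over $t$ and
$\omega$, we obtain
\[
\sum_{t,\omega}Q_{t,\omega}=\theta I,\qquad
\sum_{t,\omega}\la_{t,\omega}Q_{t,\omega}=\theta cI+(A_1,\dots,A_k).
\]
Split each $Q_{t,\omega}$ by Lemma \ref{cholesky} and attach the coefficient
$\la_{t,\omega}$ to all its summands. This gives \eqref{model}, and
Proposition \ref{realize} applies.
\end{proof}

Up to a scalar factor, this describes all the arrays that $\T$ can display on
an admissible set.

\begin{corollary}\label{char}
Let $\Int W_e(\T)\ne\emptyset$, let $B$ be admissible, and let
$a_{nj}\in\CC^k$ for $(n,j)\in B$. The following are equivalent.
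\begin{itemize}
\item[(a)] There are $\kappa>0$ and an orthonormal basis $(u_n)$ of $H$ with
$\langle\T u_j,u_n\rangle=\kappa a_{nj}$ for all $(n,j)\in B$.
\item[(b)] The array is the restriction to $B$ of the matrix of a tuple in
$B(\ell^2)^k$.
\end{itemize}
\end{corollary}

\begin{proof}
If (a) holds, the matrix of $\kappa^{-1}\T$ in the basis $(u_n)$ is a
completion as in (b). Conversely, apply Theorem \ref{normthm} with $\e=\rho$ to
a small multiple of the array, taking all diagonal entries equal to $c$.
\end{proof}

For example, let $k=1$, and let $B$ consist of all off-diagonal positions
other than $(2^i,j)$ and $(j,2^i)$ with $j\le i$. This set is admissible. By
Hilbert's inequality, the array $a_{nj}=1/(n-j)$ satisfies (b), so a small
multiple of it can be prescribed on $B$. Its rows are not summable over $B$, so
no non-zero multiple of it satisfies condition (ii) of Theorem \ref{main}.

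\begin{thebibliography}{9}

\bibitem{Boman} E. G. Boman, D. Chen, O. Parekh and S. Toledo,
\emph{On factor width and symmetric $H$-matrices},
Linear Algebra Appl. \textbf{405} (2005), 239--248.

\bibitem{Bourin} J.-C. Bourin, \emph{Compressions and pinchings},
J. Operator Theory \textbf{50} (2003), 211--220; arXiv:math/0211358.

\bibitem{Fan} P. Fan, \emph{On the diagonal of an operator},
Trans. Amer. Math. Soc. \textbf{283} (1984), 239--251.

\bibitem{Herrero} D. A. Herrero,
\emph{The diagonal entries of a Hilbert space operator},
Rocky Mountain J. Math. \textbf{21} (1991), 857--865.

\bibitem{MT19} V. M\"uller and Yu. Tomilov,
\emph{Diagonals of operators and Blaschke's enigma},
Trans. Amer. Math. Soc. \textbf{372} (2019), 3565--3595; arXiv:1805.08188.

\bibitem{MT21} V. M\"uller and Yu. Tomilov,
\emph{On interplay between operators, bases, and matrices},
J. Funct. Anal. \textbf{281} (2021), 109158; arXiv:2010.09126.

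\bibitem{MT} V. M\"uller and Yu. Tomilov,
\emph{Matrix representations of arbitrary bounded operators on Hilbert spaces},
arXiv:2206.14266.

\bibitem{Stout} Q. F. Stout,
\emph{Schur products of operators and the essential numerical range},
Trans. Amer. Math. Soc. \textbf{264} (1981), 39--47.

\end{thebibliography}

\end{document}
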